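\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\rr{\mathbb{R}}
\def\e{{\rm e}}
\def\one{\mathbf{1}}
\def\cH{{\mathcal H}}
\def\ch{{\mathfrak h}}
\def\x{\langle x\rangle}
\def\Dom{{\rm Dom}\,}
\def\sa{{\mathsf a}}
\def\ua{\underline{a}}

\begin{document}
\title[A sharp ground state criterion]{A sharp ground state criterion\\ for the Nelson model on static space-times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Nelson model with variable coefficients has a ground state. Let the particle be confined, with a non-negative charge density of compact support, and let the boson mass $m(x)$ be any bounded function. Then a ground state exists if and only if $\int_1^\infty p(r)^2r^{-1}dr<\infty$, where $p(r)$ is the value at the origin of the static Klein-Gordon field in the ball of radius $r$ with boundary value $1$. If the integral diverges, there is no ground state even without confinement. For asymptotically flat metrics the transition occurs at $m^2(x)=1/(2|x|^2\log|x|)$, and the constant $2$ is exact.
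\end{abstract}
\maketitle

\section{Introduction}

This paper is about the infrared problem for the \emph{Nelson model with variable coefficients}, studied by G\'erard, Hiroshima, Panati and Suzuki in \cite{ghps1,ghps2,ghps3}. In this model a quantum particle at position $X\in\rr^3$ interacts linearly with a Klein-Gordon field on a static space-time. The Hamiltonian is
\begin{equation}\label{H}
H=-\frac12\nabla_X\cdot A(X)\nabla_X+V(X)+d\Gamma(\omega)+q\phi(\omega^{-1/2}\rho_X),
\end{equation}
where $q\neq0$, $\rho_X=\rho(\cdot-X)$ for a charge density $\rho\geq0$, and
\[
\omega=h^{1/2},\qquad h=-c(x)^{-1}\nabla\cdot\sa(x)\nabla c(x)^{-1}+m^2(x).
\]
The matrix $\sa=[a^{jk}]$ and the function $c$ come from the metric, and $m$ is the boson mass.

For constant coefficients one recovers the model of Nelson \cite{ne}, which is well understood. If the particle is bound, a ground state exists when $\hat\rho/\omega^{3/2}$ is square integrable, and not otherwise; see \cite{sp,ge,lms,dg,pa}. Hiroshima and Matte \cite{hm} obtained the corresponding results without ultraviolet cutoff, and their absence theorem needs no binding condition.

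For variable coefficients two results are available, both for regular coefficients and for potentials $V\geq b\langle X\rangle^{2\delta}$. By \cite{ghps2}, which also discusses stability conditions, there is a ground state if
\begin{equation}\label{old1}
m(x)\geq C\x^{-1},\quad C>0,\quad \delta>3/2.
\end{equation}
By \cite{ghps3}, which improves on \cite{ghps1}, there is none if
\begin{equation}\label{old2}
m(x)\leq C\x^{-\mu},\quad \mu>1,\quad \delta>0.
\end{equation}
We know of no result for the masses left out by \eqref{old1} and \eqref{old2}. These include masses of intermediate decay, and masses which are large on some sets and vanish on others.

Here we give a necessary and sufficient condition which covers all bounded masses. For a confined particle, $H$ has a ground state if and only if $\omega^{-3/2}\rho\in L^2$. We turn this condition into an integral test for the static field equation, and then into an explicit condition on $m$. Neither \eqref{old1} nor \eqref{old2} is the true threshold: in an asymptotically flat space-time with
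\[
m^2(x)=\frac{\kappa}{|x|^2\log|x|}\quad\hbox{for large }|x|,
\]
a ground state exists if and only if $\kappa>1/2$. The coefficients need only be measurable, and the absence theorem requires no confinement. The proofs go as follows.

\medskip
{\bf Absence of ground state.}

We do not use path measures. We use the pull-through formula, as was done for constant coefficients in \cite{ahh,dg,hm}, and combine it with the cone of Fock vectors whose wave functions are non-negative in the boson \emph{positions}. The analogous cone in momentum space goes back to Fr\"ohlich \cite{fr}; see also \cite{da}. On this cone all terms in the pull-through formula have the same sign, so no spectral representation of $\omega$ is needed. Harnack's inequality allows us to compare different positions of the particle.

\medskip
{\bf Existence of a ground state.}

We follow the usual scheme of approximate ground states, exponential decay and compactness \cite{ge,gll,bd,ghps2}. The new point is that Harnack's inequality bounds $\|\omega^{-3/2}\rho_X\|$ in terms of its value at $X=0$. This replaces the weighted operator estimates of \cite{ghps2}, which rely on \eqref{old1}.

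\medskip
{\bf Organization.}

Section \ref{s2} contains the hypotheses and the results. In Section \ref{s3} we compare Green functions with different poles. Absence and existence of ground states are proved in Sections \ref{s4} and \ref{s5}, and the integral tests in Section \ref{s6}. Section \ref{s7} treats the model without ultraviolet cutoff. Appendix \ref{app} contains a counterexample for particles which are bound but not confined.

\section{The model and the main results}\label{s2}

\subsection{Notation}
We set $\x=(1+|x|^2)^{1/2}$ and write $B(x,r)$ for open balls, with $B_r=B(0,r)$. The notation $f\lesssim g$ means $f\leq Cg$. The form domain of an operator $T$ is $Q(T)$.

Let $\ch=L^2(\rr^3,dx)$ and $\cH=L^2(\rr^3,dX)\otimes\Gamma_{\rm s}(\ch)$. We view $\Psi\in\cH$ as a function $X\mapsto\Psi(X)$ and denote its $k$-boson component by $\Psi^{(k)}$. As usual $N=d\Gamma(\one)$ and $\phi(f)=(a(f)+a^*(f))/\sqrt2$, and
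\begin{equation}\label{aest}
\|a(f)\Psi\|\leq\|\omega^{-1/2}f\|\,\|d\Gamma(\omega)^{1/2}\Psi\|.
\end{equation}

\subsection{Particle Hamiltonian}
Let $K_0=-\frac12\nabla\cdot A\nabla$, with form domain $H^1(\rr^3)$. We assume:
\begin{itemize}
\item[(E1)] $A$ is measurable, real and symmetric, and $0<C_0\leq A(X)\leq C_1$.
\item[(E2)] $V=V_+-V_-$ with $V_\pm\geq0$ and $V_+\in L^1_{\rm loc}$, and $V_-$ is $K_0$-form bounded with relative bound less than $1$.
\end{itemize}
Let $K$ be the form sum of $K_0$ and $V$. By the Beurling-Deny criterion $\e^{-tK}$ is positivity preserving.

\subsection{Boson one-particle energy}
We assume:
\begin{itemize}
\item[(B1)] $\sa,c,m$ are measurable, $\sa$ is real and symmetric, $C_0\leq\sa(x)\leq C_1$, $C_0\leq c(x)\leq C_1$, and $0\leq m\in L^\infty$.
\end{itemize}
Set
\[
L^\circ=-\nabla\cdot\sa\nabla,\qquad w=c^2m^2,\qquad L=L^\circ+w.
\]
Then $h=c^{-1}Lc^{-1}$ is defined by its closed form on $cH^1(\rr^3)$. It has trivial kernel. The semigroup $\e^{-th}$ is positivity preserving, and by Trotter's formula its kernel decreases when $m$ increases.

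Each of the operators $(h+\lambda)^{-1}$, $\omega^{-s}$ ($s>0$) and $\e^{-t\omega}$ is an integral of $\e^{-\tau h}$ against a positive measure in $\tau$. They therefore extend by monotone convergence to all measurable $f\geq0$, with values in $[0,\infty]$. By Tonelli's theorem these extensions obey the usual composition rules. For $0\leq f\in\ch$ the result lies in $\ch$ exactly when $f$ is in the operator domain. We use this convention throughout.

\subsection{Nelson Hamiltonians}
The condition on the charge density is the one in \cite{ghps3}:
\begin{itemize}
\item[(B2)] $\rho\geq0$, $\int\rho\,dx=1$, and $|k|^{-s}\hat\rho\in L^2$ for $s=\frac12,1$.
\end{itemize}
\emph{Hypotheses (E1), (E2), (B1), (B2) are assumed from now on.} They are weaker than those of \cite{ghps3}. We set $v_X=\omega^{-1/2}\rho_X\geq0$, $H_0=K+d\Gamma(\omega)$ and $H=H_0+q\phi(v_X)$.

\begin{proposition}\label{sa}
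For $0\leq f\in L^1$ and $s=\frac12,1$ one has $\|\omega^{-s}f\|\lesssim\||k|^{-s}\hat f\|$. In particular $\|\omega^{-1}f\|\lesssim\|f\|_{6/5}$. The interaction is infinitesimally $H_0$-bounded, so $H$ is selfadjoint on $\Dom H_0$.
\end{proposition}
\begin{proof}
We have $(h+\lambda)^{-1}=c(L+\lambda c^2)^{-1}c$ and $L+\lambda c^2\gtrsim-\Delta+\lambda$. Since $(-\Delta+\lambda)^{-1}$ has a positive kernel,
\[
(f|(h+\lambda)^{-1}f)\lesssim(cf|(-\Delta+\lambda)^{-1}cf)\lesssim(f|(-\Delta+\lambda)^{-1}f).
\]
Let $\lambda\to0$ for $s=1$, and integrate against $\lambda^{-1/2}d\lambda$ for $s=\frac12$. The second bound follows by Sobolev's inequality. Thus $\|v_X\|$ and $\|\omega^{-1/2}v_X\|$ are bounded in $X$, and the last claim follows from \eqref{aest} and the Kato-Rellich theorem.
\end{proof}

Let $E=\inf\sigma(H)$. The vacuum sector and completion of the square give
\begin{equation}\label{e0}
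E\leq\inf\sigma(K),\qquad H\geq K-\frac{q^2}{2}\sup_X\|\omega^{-1}\rho_X\|^2.
\end{equation}
Let $\Sigma_R(H)$ be the infimum of the form of $H$ over unit vectors which vanish for $|X|<R$, and let $\Sigma=\lim_{R\to\infty}\Sigma_R(H)$. The inequality $E<\Sigma$ is the \emph{binding condition}. If $K$ has compact resolvent, for instance if $V\to+\infty$ at infinity, then $\Sigma=\infty$ by \eqref{e0}.

\subsection{Main results}
We call $\rho$ \emph{infrared regular} if $\omega^{-3/2}\rho\in L^2$, and \emph{infrared singular} otherwise. Regularity is preserved when $m$ increases.

\begin{theorem}\label{main}
\begin{enumerate}
\item If $\rho$ is infrared singular, then $H$ has no ground state.
\item If $\rho$ is infrared regular, then $H$ has a ground state in each of the following cases:
\begin{enumerate}
\item[(i)] $K$ has compact resolvent;
\item[(ii)] $E<\Sigma$ and $m(x)\to0$ as $|x|\to\infty$.
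\end{enumerate}
\end{enumerate}
\end{theorem}

The decay of $m$ cannot be removed from (ii).

\begin{proposition}\label{counter}
Let $A=\sa=\one$, $c=1$ and $\rho=\one_{B_2}/|B_2|$. For every $q\neq0$ there are bounded $V$ and $m$ such that $\rho$ is infrared regular, $E<\Sigma$, and $H$ has no ground state.
\end{proposition}

It remains to decide which masses are regular. For $r\geq1$ let $u_r$ be the solution of
\[
Lu_r=0\ \hbox{ in }B_r,\qquad u_r-1\in H^1_0(B_r),
\]
and set $p(r)=u_r(0)$. The function $u_r$ is continuous and $0<u_r\leq1$. One may think of $p(r)$ as the probability that a diffusion started at $0$ and killed at rate $m^2$ reaches the sphere of radius $r$. Put
\[
I=\int_1^\infty p(r)^2\,\frac{dr}{r}.
\]

\begin{theorem}\label{test}
\begin{enumerate}
\item If $I=\infty$, then $\rho$ is infrared singular.
\item If $I<\infty$ and $\rho$ has compact support, then $\rho$ is infrared regular.
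\end{enumerate}
In particular, if $K$ has compact resolvent and $\rho$ has compact support, then $H$ has a ground state if and only if $I<\infty$.
\end{theorem}

Let $G^\circ$ be the Green function of $L^\circ$. Let $D_0=B_1$ and $D_k=B_{2^k}\setminus B_{2^{k-1}}$ for $k\geq1$, and set
\[
M(r)=\int_{B_r}G^\circ(0,y)c^2(y)m^2(y)\,dy,\qquad\epsilon_k=4^k\|m^2\|_{L^\infty(D_k)}.
\]
In flat space $M(r)=\frac1{4\pi}\int_{B_r}m^2(y)|y|^{-1}dy$.

\begin{theorem}\label{explicit}
\begin{enumerate}
\item If $\int_1^\infty\e^{-2M(r)}r^{-1}dr=\infty$, then $I=\infty$.
\item Assume that $\sum_k\epsilon_k^2<\infty$ and that $\rho=O(|x|^{-3-\delta})$ at infinity for some $\delta>0$. If $\int_1^\infty\e^{-2M(r)}r^{-1}dr<\infty$, then $\rho$ is infrared regular.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{log}
There are constants $0<\kappa_-\leq\kappa_+<\infty$, depending only on $\sa$ and $c$, with the following properties.
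\begin{enumerate}
\item If $m^2(x)\leq\kappa_-/(|x|^2\log|x|)$ for large $|x|$, then $H$ has no ground state.
\item Let $m^2(x)\geq\kappa/(|x|^2\log|x|)$ for large $|x|$, with $\kappa>\kappa_+$, and let $\rho=O(|x|^{-3-\delta})$ at infinity for some $\delta>0$. Then $H$ has a ground state in cases {\rm(i)} and {\rm(ii)}.
\end{enumerate}
If $|\sa-\one|+|c-1|=O((\log|x|)^{-\delta'})$ at infinity for some $\delta'>0$, one can take $\kappa_-=\kappa_+=\frac12$.
\end{corollary}

\begin{remark}\rm
Part (1) of the corollary contains the main theorem of \cite{ghps3}. Part (2) weakens \eqref{old1} and removes the restriction $\delta>3/2$ there. For $m\sim|x|^{-1}(\log|x|)^{-\beta}$ the critical exponent is $\beta=\frac12$ for every metric.
\end{remark}

\begin{remark}\rm
The test $I<\infty$ also decides the question for a confined particle after removal of the ultraviolet cutoff; see Theorem \ref{uv}. We make no claim about charge densities which change sign, nor about the regular case when $E=\Sigma$.
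\end{remark}

\section{Bounds on Green functions}\label{s3}

\subsection{Results from elliptic theory}
For $\lambda\geq0$ let $G_\lambda$ be the Green function of $L+\lambda c^2$, and let $G=G_0$. It is symmetric and solves the homogeneous equation off the diagonal. The kernel of $(h+\lambda)^{-1}$ is $c(x)G_\lambda(x,y)c(y)$. Besides the weak maximum principle and Caccioppoli's inequality, we need three classical facts.
\begin{itemize}
\item[(G1)] \cite{lsw} One has $0<G_\lambda\leq G^\circ$ and $C^{-1}|x-y|^{-1}\leq G^\circ(x,y)\leq C|x-y|^{-1}$.
\item[(G2)] \cite[Theorem 8.20]{gt} If $u\geq0$ solves $(L+\lambda c^2)u=0$ in $B(z,4\ell)$, then $\sup_{B(z,\ell)}u\leq\Lambda\inf_{B(z,\ell)}u$. Here $\Lambda$ depends only on $C_0$, $C_1$ and an upper bound for $\ell^2(\lambda+m^2)$ on $B(z,4\ell)$.
\item[(G3)] By (G1) and the H\"older estimate \cite[Theorem 8.22]{gt}, there is $\alpha\in(0,1]$ such that $|G^\circ(x,y)-G^\circ(x,0)|\lesssim|y|^\alpha|x|^{-1-\alpha}$ for $|y|\leq|x|/2$.
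\end{itemize}

\subsection{Moving the charge}
The kernel of $\omega^{-1/2}$ is
\[
J(x,y)=\frac{c(x)c(y)}{\sqrt2\,\pi}\int_0^\infty\lambda^{-1/4}G_\lambda(x,y)\,d\lambda.
\]

\begin{lemma}\label{harnack}
There are $\gamma>0$ and $C$ such that for every $R\geq1$ one has $J=J'_R+J''_R$, with non-negative kernels satisfying
\begin{align}
J'_R(x,y)&\leq C\e^{\gamma R}J(x,y')&&\hbox{if }|y-y'|\leq R,\label{J1}\\
\|\omega^{-1}J''_Rf\|&\leq C\|\omega^{-1}f\|+CR^{3/2}\|f\|_1&&\hbox{if }f\geq0.\label{J2}
\end{align}
If $m(x)\to0$ at infinity, then $\gamma$ can be taken arbitrarily small.
\end{lemma}
\begin{proof}
Fix $\ell\geq1$. Let $J'_R$ be the contribution to $J$ of the region $\lambda\leq\ell^{-2}$, $|x-y|\geq R+4\ell$. For such $\lambda,x,y$ and for $|y-y'|\leq R$, go from $y$ to $y'$ along the segment in steps of length $\ell$, the last one possibly shorter. There are at most $R/\ell+1$ steps, and (G2) applies to $G_\lambda(x,\cdot)$ at each of them. With $\ell=1$ this proves \eqref{J1} for some $\gamma$.

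Suppose that $m\to0$. Outside a bounded set we have $\ell^2m^2\leq1$, and the constant in (G2) is then a number $\Lambda_0$ independent of $\ell$. The number of remaining steps is bounded independently of $x,y,y',R$. So \eqref{J1} holds with $\gamma=\ell^{-1}\log\Lambda_0$, which is small for large $\ell$.

The region $\lambda>\ell^{-2}$ contributes at most $C\|\omega^{-1}f\|\int_{\ell^{-2}}^\infty\lambda^{-5/4}d\lambda$ to \eqref{J2}. By (G1) the rest of $J''_R$ is dominated by convolution with $C|x|^{-1}\one_{B_{R+4\ell}}$. This function has $L^{6/5}$ norm $O(R^{3/2})$, and Proposition \ref{sa} completes the proof.
\end{proof}

\begin{corollary}\label{move}
Let $\gamma$ be as in Lemma \ref{harnack} and let $R\geq1$.
\begin{enumerate}
\item There is $g\in\ch$ with $0\leq g\leq v_Y$ for all $Y\in B_R$, such that $\omega^{-1}g\in L^2$ implies that $\rho$ is infrared regular.
\item If $\rho$ is infrared regular, then $\|\omega^{-1}v_X\|\lesssim\e^{\gamma|X|}$.
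\item $\rho$ is infrared regular if and only if the bounded function $\bar\rho=|B_R|^{-1}\int_{B_R}\rho_Y\,dY$ is.
\end{enumerate}
\end{corollary}
\begin{proof}
Use \eqref{J1} with $y=z+X$ and $y'=z+Y$, and integrate against $\rho(z)dz$. This gives
\[
J'_R\rho_X\leq C\e^{\gamma R}v_Y\quad\hbox{for }|X-Y|\leq R.
\]
Moreover $v_X=J'_R\rho_X+J''_R\rho_X$, and $\|\omega^{-1}J''_R\rho_X\|\lesssim R^{3/2}$ by \eqref{J2}. For (1) take $g=C^{-1}\e^{-\gamma R}J'_R\rho$. For (2) take $Y=0$ and $R=\langle X\rangle$. Finally $\omega^{-3/2}\bar\rho$ is the mean of $\omega^{-1}v_Y$ over $B_R$, so (3) follows from (1) and (2).
\end{proof}

\section{Absence of ground state}\label{s4}

\subsection{Pull-through formula and positivity}

\begin{lemma}\label{pull}
For $f\in\Dom\omega^{-1/2}$, $\Psi\in\Dom H$ and $t>0$,
\[
a(f)\e^{-tH}\Psi=\e^{-tH}a(\e^{-t\omega}f)\Psi-\frac q{\sqrt2}\int_0^t\e^{-sH}(\e^{-s\omega}f|v_X)\e^{-(t-s)H}\Psi\,ds.
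\]
\end{lemma}
\begin{proof}
For $f\in\Dom\omega\cap\Dom\omega^{-1/2}$ one has $[H,a(f)]=-a(\omega f)-\frac q{\sqrt2}(f|v_X)$ as forms on a core of $H_0$. By \eqref{aest} this extends to $\Dom H_0$. For $\Phi\in\cH$, the function
\[
s\mapsto\big(\e^{-sH}\Phi\,\big|\,a(\e^{-s\omega}f)\e^{-(t-s)H}\Psi\big)
\]
is continuous on $[0,t]$, again by \eqref{aest}. On $(0,t)$ its derivative is
\[
\frac q{\sqrt2}\big(\e^{-sH}\Phi\,\big|\,(\e^{-s\omega}f|v_X)\e^{-(t-s)H}\Psi\big).
\]
Integration over $s$ gives the formula.
\end{proof}

The proof uses only that $\omega$ is positive and injective and that $\|v_X\|$ and $\|\omega^{-1/2}v_X\|$ are bounded.

Conjugation by $(-1)^N$ changes the sign of $q$, so \emph{in this section we assume $q<0$}. We write $\Psi\geq0$ if every function $\Psi^{(k)}(X,x_1,\dots,x_k)$ is non-negative.

\begin{lemma}\label{pos}
\begin{enumerate}
\item If $\Psi\geq0$, then $\e^{-tH}\Psi\geq\e^{-tH_0}\Psi\geq0$.
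\item Let $B\subset\rr^3$ be a ball and let $0\leq g\leq v_Y$ for all $Y\in B$. Let $\Psi,\Phi\geq0$, with $\Phi$ in the $k$-boson sector, and let $0\leq f\in\ch$. Then
\begin{equation}\label{key}
\int_0^t(f|\e^{-s\omega}g)\big(\e^{-sH}\Phi\big|\one_B(X)\e^{-(t-s)H}\Psi\big)ds\leq\frac{\sqrt{2k+2}}{|q|}\|f\|\,\|\Phi\|\,\|\e^{-tH}\Psi\|.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
The operators $\e^{-tH_0}$ and $\phi(v_X)$ preserve the cone. For large $\lambda$,
\[
(H+\lambda)^{-1}=\sum_{j\geq0}(H_0+\lambda)^{-1}\big(|q|\phi(v_X)(H_0+\lambda)^{-1}\big)^j.
\]
Every term preserves the cone, and (1) follows from $\e^{-tH}=\lim_n(1+tH/n)^{-n}$.

In (2) we may assume by density that $\Psi\in\Dom H$ and $f\in L^1\cap L^2\subset\Dom\omega^{-1/2}$. Take the scalar product of the formula in Lemma \ref{pull} with $\Phi$. The left side is at most $\sqrt{k+1}\|f\|\|\Phi\|\|\e^{-tH}\Psi\|$. The first term on the right is non-negative. In the second we use $(\e^{-s\omega}f|v_X)\geq\one_B(X)(f|\e^{-s\omega}g)$.
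\end{proof}

\subsection{Proof of Theorem \ref{main} (1)}
Suppose that $E$ is an eigenvalue. The eigenprojection $P$ is the strong limit of $\e^{-s(H-E)}$, so it preserves the cone. Since the cone spans $\cH$, there is a normalized ground state $\Psi\geq0$. Let $\Phi=\Psi^{(k)}$ be a non-zero component of $\Psi$.

Let $B$ and $g$ be as in Lemma \ref{pos}, and suppose that
\begin{equation}\label{overlap}
(\e^{-s(H-E)}\Phi|\one_B\Psi)\geq\tau>0\quad\hbox{for all }s\geq s_0.
\end{equation}
Multiply \eqref{key} by $\e^{tE}$, let $t\to\infty$, and take the supremum over $f\geq0$ with $\|f\|=1$. Since $\omega^{-1}g=\int_0^\infty\e^{-s\omega}g\,ds$, we obtain
\begin{equation}\label{bound}
\|\omega^{-1}g\|\leq s_0\|g\|+\frac{\sqrt{2k+2}}{|q|\tau}.
\end{equation}

Now $(P\Phi|\Psi)=\|\Phi\|^2>0$, so $(P\Phi|\one_{B_R}\Psi)>0$ for some $R\geq1$. Hence \eqref{overlap} holds with $B=B_R$ and suitable $\tau,s_0$. Taking $g$ from Corollary \ref{move} (1), we conclude from \eqref{bound} that $\rho$ is infrared regular. \qed

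\section{Existence of a ground state}\label{s5}

\subsection{Three compactness lemmas}
For $\Psi\in Q(N)$ define $\ua\Psi\in\ch\otimes\cH$ by $(f\otimes\Phi|\ua\Psi)=(\Phi|a(f)\Psi)$. Then $\|(b\otimes\one)\ua\Psi\|^2=(\Psi|d\Gamma(b^*b)\Psi)$. For an $\ch$-valued function $z_X$ we write $z\Psi$ for the vector $X\mapsto z_X\otimes\Psi(X)$ of $\ch\otimes\cH$. We call a sequence $\xi_n\in\ch\otimes\cH$ \emph{tight} if it is bounded and
\[
\lim_{R\to\infty}\sup_n\|(\one_{|x|>R}\otimes\one)\xi_n\|=0.
\]

\begin{lemma}\label{agmon}
Let $H_n$ be Hamiltonians of the form \eqref{H} with a common matrix $A$; the potential, the one-particle energy and the coupling function may depend on $n$. Let $H_n\Psi_n=E_n\Psi_n$ with $\|\Psi_n\|=1$. Assume that the functions $\theta_n(X)=\|\Psi_n(X)\|$ are bounded in $H^1$, and that
\[
\liminf_n\big(\Sigma_R(H_n)-E_n\big)>C_1\gamma^2/2
\]
for some $R$ and $\gamma>0$. Then along a subsequence $\theta_n\leq\theta$, where $\e^{\gamma|X|}\theta\in L^2$.
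\end{lemma}
\begin{proof}
Choose $\beta>\gamma$ for which the inequality still holds. Let $\zeta=\chi\e^{\beta\min(|X|,j)}$, where $\chi$ is smooth, vanishes on $B_R$ and equals $1$ outside $B_{R+1}$. The localization formula gives
\[
(\Sigma_R(H_n)-E_n)\|\zeta\Psi_n\|^2\leq\frac12(\Psi_n|A\nabla\zeta\cdot\nabla\zeta\,\Psi_n)\leq\frac{C_1\beta^2}2\|\zeta\Psi_n\|^2+C,
\]
with $C$ independent of $j$ and $n$. Letting $j\to\infty$, we see that $\e^{\beta|X|}\theta_n$ is bounded in $L^2$ for large $n$. By Rellich's theorem a subsequence of $\e^{\gamma|X|}\theta_n$ converges in $L^2$. A further subsequence is dominated by a fixed $L^2$ function.
\end{proof}

\begin{lemma}\label{tight}
Let $\omega_n\geq0$ on $\ch$ and $T_n\geq0$ on $\cH$ be selfadjoint, with $0\leq\e^{-s\omega_n}f\leq\e^{-s\omega}f$ for $f\geq0$. Assume that $\|\Psi_n(X)\|\leq\theta(X)$ and $0\leq z_{n,X}\leq z_X$, and that
\[
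\int\big(\|z_X\|^2+\|\omega^{-1}z_X\|^2\big)\theta(X)^2dX<\infty.
\]
Then the sequence $\xi_n=\int_0^\infty(\e^{-s\omega_n}\otimes\e^{-sT_n})z_n\Psi_n\,ds$ is tight.
\end{lemma}
\begin{proof}
By the joint spectral theorem, the integral over $s>t$ has norm at most $\|(\int_t^\infty\e^{-s\omega_n}ds\otimes\one)z_n\Psi_n\|$. By the pointwise inequalities this is at most
\[
\Big(\int\|\e^{-t\omega}\omega^{-1}z_X\|^2\theta(X)^2dX\Big)^{1/2}.
\]
This quantity is finite for $t=0$ and tends to $0$ as $t\to\infty$. The integral over $s<t$, multiplied by $\one_{|x|>R}$, has norm at most
\[
\int_0^t\Big(\int\|\one_{|x|>R}\e^{-s\omega}z_X\|^2\theta(X)^2dX\Big)^{1/2}ds.
\]
For fixed $t$ this tends to $0$ as $R\to\infty$, by dominated convergence.
\end{proof}

\begin{lemma}\label{compact}
Let $\Psi_n$ be bounded in $Q(H_0)$, with $\|\Psi_n(X)\|\leq\theta(X)$ for some $\theta\in L^2$. If $\ua\Psi_n$ is tight, then $(\Psi_n)$ is relatively compact in $\cH$.
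\end{lemma}
\begin{proof}
The projection $\Pi=\one_{|X|\leq R}\one_{N\leq j}\Gamma(\one_{|x|\leq R})$ satisfies
\[
\one-\Pi\leq\one_{|X|>R}+N/j+d\Gamma(\one_{|x|>R}).
\]
So $\sup_n\|(\one-\Pi)\Psi_n\|$ is small for large $R$ and $j$. Also $\sup_n\|\one_{H_0>\lambda}\Psi_n\|$ is small for large $\lambda$. By Rellich's theorem $\one_{|X|\leq R}\one_{K\leq\lambda'}$ and $\one_{|x|\leq R}\one_{\omega\leq\lambda'}$ are compact for every $\lambda'$. Hence $\Pi\one_{H_0\leq\lambda}$ is compact, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{main} (2)}
In both cases (i) and (ii), Lemma \ref{harnack} provides $\gamma$ with $C_1\gamma^2/2<\Sigma-E$. By Corollary \ref{move}, $\|\omega^{-1}v_X\|\lesssim\e^{\gamma|X|}$.

Define the form sums $K_n=K+|X|^2/n$ and $\omega_n=\omega+\x/n$, and set
\[
H_n=K_n+d\Gamma(\omega_n)+q\phi(v_X)\geq H,
\]
with the original $v_X$. Both $K_n$ and $\omega_n$ have compact resolvent, and $\omega_n\geq1/n$. Hence $H_n$ has compact resolvent. Let $\Psi_n\in Q(N)$ be a normalized ground state of $H_n$, with eigenvalue $E_n\geq E$.

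Finite sums of products of compactly supported functions from $Q(K)$ and $cH^1$ form a form core for $H$. On this core the forms of $H_n$ converge to that of $H$, so $E_n\to E$. Since $(\Psi_n|H\Psi_n)\leq E_n$, the sequence $\Psi_n$ is bounded in $Q(H_0)$. In particular the functions $\|\Psi_n(\cdot)\|$ are bounded in $H^1$. As $\Sigma_R(H_n)\geq\Sigma_R(H)$, Lemma \ref{agmon} gives a subsequence with $\|\Psi_n(X)\|\leq\theta(X)$ and $\e^{\gamma|X|}\theta\in L^2$.

Apply Lemma \ref{pull} to $H_n$ and $\Psi_n$, multiply by $\e^{tE_n}$ and let $t\to\infty$. The first term on the right tends to $0$, because $\|(\e^{-t\omega_n}\otimes\one)\ua\Psi_n\|\to0$. We get
\begin{equation}\label{pt}
\ua\Psi_n=-\frac q{\sqrt2}\int_0^\infty\big(\e^{-s\omega_n}\otimes\e^{-s(H_n-E_n)}\big)v\Psi_n\,ds.
\end{equation}
By the Trotter-Kato formula, $0\leq\e^{-s\omega_n}f\leq\e^{-s\omega}f$ for $f\geq0$. So $\ua\Psi_n$ is tight by Lemma \ref{tight}. By Lemma \ref{compact} a subsequence of $\Psi_n$ converges to a unit vector $\Psi$. Lower semicontinuity of closed forms gives $(\Psi|H\Psi)\leq E$, so $\Psi$ is a ground state. It also gives $\Psi\in Q(N)$, which we use in Section \ref{s7}. \qed

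\section{Integral tests}\label{s6}

\subsection{The static field}
We first express infrared regularity through the static field $h^{-1}f$ of a charge $f$.

\begin{lemma}\label{static}
For $0\leq f\in\ch$,
\[
\|\x^{-1/2}h^{-1}f\|\lesssim\|\omega^{-3/2}f\|\lesssim\|\x^{-1/2}h^{-1}f\|+\|\x^{3/2}f\|.
\]
\end{lemma}
\begin{proof}
Let $\varphi=(h+\lambda)^{-1}f$. As $\lambda\downarrow0$, $\varphi$ increases to $h^{-1}f$ and $\|\omega^{1/2}\varphi\|$ increases to $\|\omega^{-3/2}f\|$. Hardy's inequality gives $h\gtrsim\x^{-2}$. By operator monotonicity of the square root, $\omega\gtrsim\x^{-1}$. This proves the first inequality.

For the second, take a smooth partition of unity $\sum_{k\geq0}\chi_k=1$ with $\chi_k\geq0$ and $|\nabla\chi_k|\lesssim2^{-k}$, where $\chi_k$ is supported in $S_k=D_k\cup D_{k+1}$. Set $\varphi_k=\chi_k\varphi$ and
\[
b_k=2^{-k/2}\|h^{-1}f\|_{L^2(S_k)}+2^{3k/2}\|f\|_{L^2(S_k)}.
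\]
Then $\|\varphi_k\|\leq2^{k/2}b_k$. Testing the equation for $\varphi$ with $\chi_k^2\varphi$ gives
\[
\|\omega\varphi_k\|^2\leq(\chi_k^2\varphi|f)+\int c^{-2}\varphi^2\,\sa\nabla\chi_k\cdot\nabla\chi_k\lesssim2^{-k}b_k^2.
\]
For $j\leq k$ it follows that $|(\varphi_j|\omega\varphi_k)|\lesssim2^{-(k-j)/2}b_jb_k$. Summing over $j$ and $k$, we obtain $\|\omega^{1/2}\varphi\|^2\lesssim\sum b_k^2$, uniformly in $\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{test}}
(1) Suppose that $\rho$ is regular. For large $R$ the function $\bar\rho$ of Corollary \ref{move} satisfies $\bar\rho\gtrsim\one_{B_1}$, so $\omega^{-3/2}\one_{B_1}\in L^2$. By Lemma \ref{static}, $\psi=G\one_{B_1}$ satisfies $\x^{-1/2}\psi\in L^2$.

Let $r\geq8$. Choose $\chi$ supported in $B_{3r/4}$, equal to $1$ on $B_{r/2}$, with $|\nabla\chi|\lesssim1/r$. Test $L\psi=\one_{B_1}$ with $\chi u_r$, test $Lu_r=0$ with $\chi\psi$, and subtract:
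\[
\int_{B_1}u_r=\int\sa\nabla\chi\cdot(u_r\nabla\psi-\psi\nabla u_r).
\]
Let $S=B_r\setminus B_{r/4}$. By Caccioppoli's inequality, the $L^2$ norms of $\nabla\psi$ and $\nabla u_r$ on the support of $\nabla\chi$ are at most $Cr^{-1}\|\psi\|_{L^2(S)}$ and $Cr^{1/2}$. Using (G2) and $u_r\leq1$, we get
\[
p(r)\lesssim\int_{B_1}u_r\lesssim r^{-1/2}\|\psi\|_{L^2(S)}.
\]
Hence $\int_8^\infty p(r)^2r^{-1}dr\lesssim\|\x^{-1/2}\psi\|^2<\infty$.

(2) By Corollary \ref{move} (3) we may assume that $\rho$ is bounded, with support in some ball $B_R$, $R\geq1$. Then $h^{-1}\rho$ is bounded. For $|x|\geq10R$, the function $G(x,\cdot)$ solves $Lu=0$ in $B_{|x|/2}$ and is at most $C/|x|$ on its closure. The maximum principle and (G2) give
\[
G(x,y)\lesssim|x|^{-1}u_{|x|/2}(y)\lesssim|x|^{-1}p(|x|/2),\qquad y\in B_R.
\]
Thus $\|\x^{-1/2}h^{-1}\rho\|^2\lesssim1+I$, and Lemma \ref{static} applies.

The last assertion of the theorem now follows from Theorem \ref{main}. \qed

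\subsection{Proof of Theorem \ref{explicit}}
(1) We use an exponential subsolution, as in the lower bounds for perturbed Green functions of \cite{gh}. Let $F=G^\circ(w\one_{B_r})\geq0$. This function is bounded, continuous and in $H^1_{\rm loc}$. In $B_r$,
\[
L\e^{-F}=-\e^{-F}\sa\nabla F\cdot\nabla F\leq0.
\]
Since $\e^{-F}\leq1$, the maximum principle gives $\e^{-F}\leq u_r$. At the origin this reads $p(r)\geq\e^{-M(r)}$, which proves (1).

(2) By Corollary \ref{move} (3) we may assume that $f=c\rho\lesssim\x^{-3-\delta}$ on all of $\rr^3$. Let $\psi=Gf$, so that $h^{-1}\rho=c\psi$. By Lemma \ref{static} it suffices to prove
\begin{equation}\label{goal}
s_k:=2^k\sup_{D_k}\psi\lesssim\e^{-M(2^k)}.
\end{equation}
The resolvent identity gives $\psi=G^\circ(f-w\psi)$. Also $\psi\leq G^\circ f\lesssim\x^{-1}$, so $(s_k)$ is bounded. Set
\begin{gather*}
e_k=\epsilon_ks_k+2^{-\delta k},\qquad d_k=\sum_{j\geq0}2^{-\alpha|j-k|}e_j,\\
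Q_k=\int_{B_{2^k}}(f-w\psi),\qquad\mu_k=\int_{D_k}G^\circ(0,y)w(y)\,dy\lesssim\epsilon_k.
\end{gather*}
Here $Q_k$ is the charge in $B_{2^k}$ which is not screened by the mass term.

\medskip
{\bf Step 1: a recursion for $Q_k$.} On $D_j$ we have $|f-w\psi|\lesssim8^{-j}e_j$. We claim that for $k\geq1$ and $x\in D_k$,
\begin{equation}\label{monopole}
|\psi(x)-Q_{k-1}G^\circ(x,0)|\lesssim2^{-k}d_k.
\end{equation}
Indeed, by (G3) a shell $D_j$ with $j\leq k-2$ contributes $O(2^{-k}2^{-\alpha(k-j)}e_j)$ to the left side. By (G1) a shell with $|j-k|\leq1$ contributes $O(2^{-k}e_j)$, and one with $j\geq k+2$ contributes $O(2^{-j}e_j)$. This proves \eqref{monopole}.

Inserting \eqref{monopole} into $Q_k-Q_{k-1}=\int_{D_k}(f-w\psi)$, we find
\begin{equation}\label{rec}
Q_k=(1-\mu_k)Q_{k-1}+O(\epsilon_kd_k+2^{-\delta k}),\qquad s_k\lesssim|Q_{k-1}|+d_k.
\end{equation}

{\bf Step 2: solving the recursion.} Fix an integer $n\geq1$ and let
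\[
P_k=\exp\Big(-\sum_{j\leq\min(k,n)}\mu_j\Big),\qquad Z=\sup_k\frac{s_k}{P_k}<\infty.
\]
All constants below are independent of $n$. Since $\mu_k\to0$, we have $P_j\lesssim2^{\vartheta|j-k|}P_k$ with $\vartheta=\min(\alpha,\delta)/2$. In particular $e_j\lesssim P_j(Z\epsilon_j+2^{-\delta j/2})$, and therefore
\[
d_k\lesssim P_k(Z\tilde\epsilon_k+b_k),\qquad\tilde\epsilon_k=\sum_j2^{-\alpha|j-k|/2}\epsilon_j,\qquad b_k=\sum_j2^{-\alpha|j-k|/2}2^{-\delta j/2}.
\]
Note that $\tilde\epsilon\in\ell^2$ and $b\in\ell^1$.

Let $k_0$ be so large that $\mu_k\leq1$ for $k>k_0$. For such $k$ we have $0\leq(1-\mu_k)P_{k-1}\leq P_k$, so \eqref{rec} gives
\[
\frac{|Q_k|}{P_k}\leq\frac{|Q_{k-1}|}{P_{k-1}}+C(Z\tilde\epsilon_k^2+b_k).
\]
Sum this inequality and use the second estimate in \eqref{rec}. We obtain
\[
Z\leq C(k_0)+CZ\Big(\sum_{k>k_0}\tilde\epsilon_k^2+\sup_{k>k_0}\tilde\epsilon_k\Big),
\]
where the second constant does not depend on $k_0$. For large $k_0$ the last term is at most $Z/2$. So $Z$ is bounded uniformly in $n$, and \eqref{goal} follows on letting $n\to\infty$. \qed

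\subsection{Proof of Corollary \ref{log}}
Let $w_0=(|x|^2\log|x|)^{-1}\one_{|x|>\e}$, $g=G^\circ(\cdot,0)$ and $M_0(r)=\int_{B_r}gc^2w_0$. By (G1) there are $0<\nu_1\leq\nu_2$ such that, for large $r$,
\[
\nu_1\log\log r-C\leq M_0(r)\leq\nu_2\log\log r+C.
\]
Take $\kappa_-=1/(2\nu_2)$ and $\kappa_+=1/(2\nu_1)$. In case (1), $\e^{-2M(r)}\gtrsim1/\log r$, and we apply part (1) of Theorems \ref{explicit}, \ref{test} and \ref{main}. In case (2), $m^2\geq\kappa w_0\one_{|x|>R}$ for some $R$. This smaller mass has $\epsilon_k=O(1/k)$, and Theorem \ref{explicit} (2) applies to it. So $\rho$ is also regular for $m$, and Theorem \ref{main} (2) applies.

It remains to show that $\nu_1=\nu_2=1$ is allowed in the asymptotically flat case. Let $\zeta=(-\Delta)^{-1}(w_0\one_{B_r})$. This function is constant near $0$, with $\zeta(0)=\log\log r$. Uniformly in $r$ we have $|\nabla\zeta|\lesssim(|x|\log|x|)^{-1}\one_{|x|>\e}$. For fixed $r$, $\zeta=O(|x|^{-1})$ and $\nabla\zeta=O(|x|^{-2})$. Caccioppoli's inequality gives $\|\nabla g\|_{L^2(D_k)}\lesssim2^{-k/2}$ for $k\geq1$. These decay rates justify the integrations by parts
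\[
\zeta(0)=\int\sa\nabla g\cdot\nabla\zeta,\qquad\int_{B_r}gw_0=\int\nabla g\cdot\nabla\zeta.
\]
The two quantities differ by at most $C\sum_{k\geq1}k^{-1-\delta'}$. The same sum bounds $\int|c^2-1|gw_0$. Hence $M_0(r)=\log\log r+O(1)$. \qed

\section{The model without ultraviolet cutoff}\label{s7}

Let $\rho\in C_0^\infty(B_1)$ satisfy (B2), and let $\rho_n(x)=n^3\rho(nx)$. Let $H_n$ be the Hamiltonian \eqref{H} with charge density $\rho_n$ and potential $V+W_n$, where $W_n\in L^\infty$ is a counterterm. We make the following hypotheses.
\begin{itemize}
\item[(R1)] $H_n$ converges in the strong resolvent sense to a selfadjoint operator $H_\infty$.
\item[(R2)] There is a convergent sequence $\beta_n$ in $L^\infty(\rr^3;\ch)$ such that $U_n=\e^{{\rm i}\phi({\rm i}\beta_{n,X})}$ satisfies $U_nH_nU_n^*\geq\nu H_0-C$ as forms, with $\nu>0$ and $C$ independent of $n$.
\end{itemize}
These are the properties produced by Nelson's dressing transformation \cite{ne}. That construction is carried out for smooth variable coefficients in \cite{ghps4}; see also \cite{kl}. We assume (R1) and (R2) and do not reprove them.

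\begin{theorem}\label{uv}
Assume {\rm(R1)} and {\rm(R2)}. If $I=\infty$, then $H_\infty$ has no ground state. If $I<\infty$ and $K$ has compact resolvent, then $H_\infty$ has a ground state.
\end{theorem}
\begin{proof}
Write $v_{n,X}=\omega^{-1/2}\rho_{n,X}$ and $\eta=\one_{B_1}/|B_1|$.

\medskip
{\bf Absence.} We may take $q<0$. The $H_n$ are uniformly bounded below, so $\e^{-tH_n}\to\e^{-tH_\infty}$ strongly, and $\e^{-tH_\infty}$ preserves the cone. By \eqref{J1}, for each $R$ a positive multiple $g$ of $J'_{R+2}\eta$ satisfies $g\leq v_{n,Y}$ for all $n$ and all $Y\in B_R$. So \eqref{key} holds for every $H_n$ with this $g$ and $B=B_R$. By Fatou's lemma it holds for $H_\infty$.

The proof of Theorem \ref{main} (1) used only \eqref{key} and the invariance of the cone. Hence, if $H_\infty$ has a ground state, then $\omega^{-1}g\in L^2$ for some $R$. By \eqref{J2} the density $\eta$ is then regular, and $I<\infty$ by Theorem \ref{test}.

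\medskip
{\bf Existence.} By Theorem \ref{test} and Section \ref{s5}, each $H_n$ has a normalized ground state $\Psi_n\in Q(N)$. The eigenvalues $E_n$ are bounded below by (R2) and above by (R1). So $\hat\Psi_n=U_n\Psi_n$ is bounded in $Q(H_0)$. Since $U_n$ commutes with functions of $X$, we have $\|\Psi_n(X)\|=\|\hat\Psi_n(X)\|$, and (R2) gives $\Sigma_R(H_n)\to\infty$ as $R\to\infty$, uniformly in $n$. By Lemma \ref{agmon} we may assume that $\|\Psi_n(X)\|\leq\theta(X)$ with $\e^{\gamma|X|}\theta\in L^2$, where $\gamma$ is as in Lemma \ref{harnack}.

Fix $\varepsilon>0$ and let $T=(1+\varepsilon h)^{-1}$. We claim that, uniformly in $n$ and $X$,
\[
T\rho_{n,X}\leq C_\varepsilon(T\eta_X+\eta'_X),\qquad\eta'=|x|^{-1}\one_{B_4}.
\]
For $|x-X|\geq4$ this follows from (G2). For $|x-X|<4$ it follows from (G1) and the scale invariant bound $\rho_n*|x|^{-1}\lesssim|x|^{-1}$. Thus
\[
0\leq Tv_{n,X}\leq z_X:=C_\varepsilon\big(T\omega^{-1/2}\eta_X+\omega^{-1/2}\eta'_X\big).
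\]
By Theorem \ref{test} (2) and Corollary \ref{move} (2), $\|z_X\|+\|\omega^{-1}z_X\|\lesssim\e^{\gamma|X|}$. Formula \eqref{pt} holds with $\omega$ in place of $\omega_n$ and $v_n$ in place of $v$, by the same proof. So $(T\otimes\one)\ua\Psi_n$ is tight by Lemma \ref{tight}.

Next, $\ua\hat\Psi_n=(\one\otimes U_n)(\ua\Psi_n-\beta_n\Psi_n/\sqrt2)$. The sequence $(T\otimes\one)\beta_n\Psi_n$ is tight, because $\beta_n$ converges and $\|\Psi_n(X)\|\leq\theta(X)$. Hence $(T\otimes\one)\ua\hat\Psi_n$ is tight. Moreover
\[
\|((\one-T)\otimes\one)\ua\hat\Psi_n\|^2\leq\varepsilon^{1/2}(\hat\Psi_n|d\Gamma(\omega)\hat\Psi_n)\lesssim\varepsilon^{1/2}.
\]
As $\varepsilon$ is arbitrary, $\ua\hat\Psi_n$ is tight. By Lemma \ref{compact} and the strong convergence of $U_n^*$, we have $\Psi_n\to\Psi$ and $E_n\to E_\infty$ along a subsequence, with $\|\Psi\|=1$. By (R1), $H_\infty\Psi=E_\infty\Psi$ and $H_\infty\geq E_\infty$.
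\end{proof}

\appendix
\section{Proof of Proposition \ref{counter}}\label{app}

We may take $q<0$. Let $e_0=\frac{q^2}2(\rho|(-\Delta)^{-1}\rho)$. Choose a bounded $V\leq0$ of compact support with $\inf\sigma(K)<-e_0$, and let $b=\|V\|_\infty+e_0$. By \eqref{e0}, for every mass we have
\[
-b\leq E<-e_0\leq\Sigma.
\]
Set $m_0=30(b+1)$, $r_1=1$ and $r_{k+1}=\exp(\e^{m_0r_k})$. Let $m=m_0$ on the shells $r_k\leq|x|\leq2r_k$, and $m=0$ elsewhere.

\medskip
{\bf Step 1: $\rho$ is regular.} Let $u$ be the radial solution of $Lu=0$ with $u(0)=1$. It is non-decreasing, and $p(r)=1/u(r)$. From $(ru)''=m^2ru$ we get $u(2r_k)\geq\frac12\cosh(m_0r_k)$. Therefore
\[
\int_{2r_k}^{2r_{k+1}}p(r)^2\frac{dr}r\leq16\,\e^{-2m_0r_k}\log r_{k+1}=16\,\e^{-m_0r_k}.
\]
So $I<\infty$, and Theorem \ref{test} applies.

\medskip
{\bf Step 2: a lower bound.} Let $|X|=7r_k$ and $y\in B(X,1)$. The mass vanishes on the annulus $2r_k<|x|<r_{k+1}$. There the maximum principle gives
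\[
4\pi G(x,y)\geq\frac1{|x-y|}-\frac1{2|x|}-\frac2{r_{k+1}},
\]
since the right side is non-positive on the boundary. For $40r_k\leq|x|\leq r_{k+1}/12$ the right side is at least $1/(6|x|)$. By Lemma \ref{static}, for large $k$,
\begin{equation}\label{big}
\|\omega^{-3/2}\one_{B(X,1)}\|^2\gtrsim\log\frac{r_{k+1}}{480r_k}\gtrsim\e^{30(b+1)r_k}.
\end{equation}

{\bf Step 3: there is no ground state.} Suppose that $\Psi\geq0$ is a normalized ground state. If $\Psi^{(j)}=0$, the eigenvalue equation and positivity give $a(v_X)\Psi^{(j+1)}=0$. Since $v_X>0$ almost everywhere, $\Psi^{(j+1)}=0$. It follows that $\Phi=\Psi^{(0)}\neq0$.

Let $\Phi_s=\e^{-s(H-E)}\Phi$. Then $\Phi_s\to P\Phi\geq0$ and $(\Phi|P\Phi)>0$. So there are a ball $B'$ and a time $s_1$ such that $\int_{B'}\Psi^{(0)}$ and $\int_{B'}\Phi_s^{(0)}$, $s\geq s_1$, are bounded below by a positive constant. By Lemma \ref{pos} (1) and $V\leq0$,
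\[
\Psi^{(0)}\geq\e^{-bt}\e^{t\Delta/2}\Psi^{(0)},\qquad\Phi_s^{(0)}\geq\e^{-bt}\e^{t\Delta/2}\Phi_{s-t}^{(0)}\quad(s\geq t).
\]
Take $t=|X|$, with $|X|$ large and $s\geq s_1+|X|$. Then $\Psi^{(0)}$ and $\Phi_s^{(0)}$ are both $\gtrsim\e^{-(b+1)|X|}$ on $B(X,1)$. So \eqref{overlap} holds with $B=B(X,1)$, $s_0=s_1+|X|$ and $\tau\gtrsim\e^{-2(b+1)|X|}$.

For $Y\in B(X,1)$ we have $v_Y\geq g:=|B_2|^{-1}\omega^{-1/2}\one_{B(X,1)}$. Hence \eqref{bound} gives
\[
\|\omega^{-3/2}\one_{B(X,1)}\|^2\lesssim\e^{4(b+1)|X|}.
\]
For $|X|=7r_k$ the right side is $\e^{28(b+1)r_k}$, which contradicts \eqref{big} for large $k$. \qed

\begin{thebibliography}{GHPS4}
\bibitem[AHH]{ahh} A. Arai, M. Hirokawa, F. Hiroshima, On the absence of eigenvectors of Hamiltonians in a class of massless quantum field models without infrared cutoff, J. Funct. Anal. 168 (1999), 470--497.
\bibitem[BD]{bd} L. Bruneau, J. Derezi\'nski, Pauli-Fierz Hamiltonians defined as quadratic forms, Rep. Math. Phys. 54 (2004), 169--199.
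\bibitem[Da]{da} T. N. Dam, Non-existence of ground states in the translation invariant Nelson model, arXiv:1808.00088.
\bibitem[DG]{dg} J. Derezi\'nski, C. G\'erard, Scattering theory of infrared divergent Pauli-Fierz Hamiltonians, Ann. Henri Poincar\'e 5 (2004), 523--577.
\bibitem[Fr]{fr} J. Fr\"ohlich, Existence of dressed one electron states in a class of persistent models, Fortschr. Phys. 22 (1974), 159--198.
\bibitem[Ge]{ge} C. G\'erard, On the existence of ground states for massless Pauli-Fierz Hamiltonians, Ann. Henri Poincar\'e 1 (2000), 443--459.
\bibitem[GHPS1]{ghps1} C. G\'erard, F. Hiroshima, A. Panati, A. Suzuki, Infrared divergence of a scalar quantum field model on a pseudo Riemannian manifold, arXiv:0904.2805.
\bibitem[GHPS2]{ghps2} C. G\'erard, F. Hiroshima, A. Panati, A. Suzuki, Infrared problem for the Nelson model on static space-times, Comm. Math. Phys. 308 (2011), 543--566; arXiv:1004.5204.
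\bibitem[GHPS3]{ghps3} C. G\'erard, F. Hiroshima, A. Panati, A. Suzuki, Absence of ground state for the Nelson model on static space-times, J. Funct. Anal. 262 (2012), 273--299; arXiv:1012.2655.
\bibitem[GHPS4]{ghps4} C. G\'erard, F. Hiroshima, A. Panati, A. Suzuki, Removal of the UV cutoff for the Nelson model with variable coefficients, Lett. Math. Phys. 101 (2012), 305--322; arXiv:1107.3815.
\bibitem[GT]{gt} D. Gilbarg, N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, 1983.
\bibitem[GLL]{gll} M. Griesemer, E. H. Lieb, M. Loss, Ground states in non-relativistic quantum electrodynamics, Invent. Math. 145 (2001), 557--595.
\bibitem[GH]{gh} A. Grigor'yan, W. Hansen, Lower estimates for a perturbed Green function, J. Anal. Math. 104 (2008), 25--58.
\bibitem[HM]{hm} F. Hiroshima, O. Matte, Ground states and associated path measures in the renormalized Nelson model, arXiv:1903.12024.
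\bibitem[KL]{kl} J. Kruse, J. Lampart, The Nelson model on static spacetimes, arXiv:2109.00230.
\bibitem[LSW]{lsw} W. Littman, G. Stampacchia, H. F. Weinberger, Regular points for elliptic equations with discontinuous coefficients, Ann. Scuola Norm. Sup. Pisa 17 (1963), 43--77.
\bibitem[LMS]{lms} J. L\H{o}rinczi, R. A. Minlos, H. Spohn, The infrared behaviour in Nelson's model of a quantum particle coupled to a massless scalar field, Ann. Henri Poincar\'e 3 (2002).
\bibitem[Ne]{ne} E. Nelson, Interaction of nonrelativistic particles with a quantized scalar field, J. Math. Phys. 5 (1964), 1190--1197.
\bibitem[Pa]{pa} A. Panati, Existence and non existence of a ground state for the massless Nelson model under binding condition, arXiv:math-ph/0609065.
\bibitem[Sp]{sp} H. Spohn, Ground state of a quantum particle coupled to a scalar Bose field, Lett. Math. Phys. 44 (1998), 9--16.
\end{thebibliography}
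\end{document}
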